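\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\R}{{\cal R}}
\newcommand{\wt}{\widetilde}
\newcommand{\ve}{\varepsilon}
\newcommand{\tr}{{\rm tr}}
\newcommand{\dv}{{\rm div}}
\newcommand{\wto}{\rightharpoonup}

\begin{document}

\begin{center}
{\Large\bf A Sharp Conformal Criterion for Trapped Surfaces}\\[12pt]
Claude. Autonomous unpublished manuscript\\[20pt]
{\bf Abstract}
\end{center}

Beig and \'O Murchadha proved that maximal vacuum initial data contain trapped
surfaces far along a sequence of conformal metrics tending to one of zero
Yamabe number, provided the extrinsic curvature stays bounded. They asked
whether a universal bound on the Yamabe number could replace the sequence. We
show that no such bound exists, but that there is one for an isoperimetric
variant $B$ of the Yamabe number. If $B<3/4$, all maximal asymptotically flat
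data in the conformal class contain a surface which is outer trapped both to
the future and to the past, whatever the extrinsic curvature. For time
symmetric data $B<1$ suffices. Both constants are optimal in vacuum. The
criterion allows matter of non-negative energy density and extends to
non-maximal slices.

\section{Introduction}

The subject of this paper is the question of which free data for the
constraints of General Relativity lead to an outer trapped surface (TS). By
the Penrose theorem \cite{Pen}, the vacuum development of asymptotically flat
data with a TS is null geodesically incomplete. Criteria of the type found by
Schoen and Yau \cite{SY} detect a TS through a lower bound on the matter
density, and so give no information about pure gravitational waves. The need
for vacuum criteria was stressed by Andersson \cite{And}.

In the conformal approach one starts from a closed 3-manifold $(M,g)$ and a
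point $\Lambda$ which is sent to infinity. Maximal vacuum data conformal to
$g$ exist when the Yamabe number $Y$ of $g$ is positive. Beig and \'O
Murchadha \cite{BO1,BO2} considered critical sequences (CS's), in which
metrics with $Y>0$ converge smoothly to a metric with $Y=0$. They showed that
TS's eventually appear, first for time symmetric data and then, in \cite{BO2},
for maximal data whose background extrinsic curvature obeys a uniform weighted
bound. In \cite{BO2} they also raised the following problems.
\begin{enumerate}
\item Is there a universal value of $Y$ below which a TS must be present?
\item Is there a quasilocal condition on the conformal geometry which forces
a TS in vacuum?
\item What can be said when the extrinsic curvature is large, or when the
slice is not maximal?
\end{enumerate}

Later work has dealt with particular regimes. Surfaces with both future
expansions negative were obtained along CS's in \cite{BO3}. Bai and \'O
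Murchadha \cite{Bai} fixed $g$ and scaled up a given, rapidly decaying
extrinsic curvature. For time symmetric data Yan \cite{Yan} replaced the
sequence by smallness of the scalar curvature of $g$ in an integral norm, with
a threshold depending on bounds for the Ricci curvature, volume and diameter.
This is the earlier result closest to ours. Further time symmetric examples
are due to Miao \cite{Miao}, Corvino \cite{Cor} and Koc \cite{Koc}, and Shi
and Tam \cite{ST} gave a criterion in terms of quasilocal masses. A different
line of research, which we do not pursue, concerns the formation of TS's by
evolution \cite{Chr,LY,CK}.

We introduce a conformal invariant $B$. Like $Y$, it is an infimum of the
energy of test functions, but the energy is compared with an isoperimetric
profile instead of a volume. We prove that $B<3/4$ forces a TS in all maximal
data conformal to $g$. The position of $\Lambda$ is arbitrary, and nothing is
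assumed about the size or fall-off of the extrinsic curvature. A special case
is the condition
\begin{equation}\label{cheeger}
\frac{1}{{\rm Vol}(M,g)}\int_M\R[g]\,dV<\frac{3}{16}\,h(g)^2 ,
\end{equation}
where $h$ is the Cheeger constant. Test functions may be supported in a
subregion, so the criterion is quasilocal. Its proof does not use the momentum
constraint, and this allows us to treat non-maximal slices as well. Applied to
a CS, it gives the theorem of \cite{BO2} with the bound on the extrinsic
curvature removed and with maximality relaxed to a fixed bound on the $L^3$
norm of the mean curvature.

We then construct vacuum data on ${\bf R}^3$ without any TS for which $Y$ is
arbitrarily small. The answer to problem 1.) is therefore no. The same
examples show that the constant $3/4$, and its time symmetric counterpart 1,
cannot be raised.

Our criterion is sufficient, and we do not claim that it is necessary. We also
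leave open whether a small value of $Y$ forces a TS for at least one choice of
$\Lambda$.

Several ideas are borrowed. The TS is found by minimizing a prescribed mean
curvature functional, as in Gromov's method of $\mu$-bubbles \cite{Gro}. We
use the minimizer in the way outward minimizing sets are used by Huisken and
Ilmanen \cite{HI}, and the final estimate is modelled on Cheeger's inequality
\cite{Che}. The examples rest on the known fact that high-frequency waves can
imitate matter, see Burnett \cite{Bur}, Luk and Rodnianski \cite{LR} and
Touati \cite{Tou}. For the scalar curvature see Lohkamp \cite{Loh}, Wan
\cite{Wan} and Chen and Ma \cite{CM}, where area preserving oscillations like
those in our Appendix appear. We claim no novelty for this mechanism.

The plan is as follows. Sect.~2 fixes the assumptions, defines $B$ and derives
an integral form of the Hamiltonian constraint. The criterion is proved in
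Sect.~3 and applied to CS's in Sect.~4. Sect.~5 contains the examples. The
Appendix solves the vacuum constraints in the form needed for them.

\section{The Hamiltonian Constraint}

Let $M$ be a closed, connected 3-manifold with a smooth metric $g$. Let
$\Lambda\in M$, $\wt M=M\setminus\{\Lambda\}$, and let $r$ be the $g$-distance
from $\Lambda$. By {\it data conformal to $g$} we mean a smooth metric
$g'=\Phi^4g$ and a smooth symmetric tensor $p'$ on $\wt M$ with the following
two properties. Firstly, $\Phi>0$ and
\begin{equation}\label{af}
r\,|D\log(r\Phi)|_g\to0\qquad\mbox{at }\Lambda .
\end{equation}
This is a weak form of asymptotic flatness, implied by the boundary conditions
of \cite{BO2}. Secondly, if $\tau$ is the trace of $p'$ and $\sigma$ its
trace-free part, the Hamiltonian constraint
\begin{equation}\label{ham}
\R[g']=2\mu+|\sigma|^2-\tfrac23\tau^2,\qquad \mu\ge0,
\end{equation}
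holds. The data are maximal if $\tau=0$ and time symmetric if $p'=0$. Primes
refer to $g'$, and the norms of $\sigma$ and $D'\psi$ below are taken with
$g'$.

Let $\Sigma$ be the smooth boundary of a non-empty compact region in $\wt M$,
with outward unit normal $n$ and mean curvature $H$. Its outgoing future and
past null expansions are
\[
\theta_\pm=H\pm\tr_\Sigma p',\qquad
\tr_\Sigma p'=\tfrac23\tau-\sigma(n,n).
\]
We call $\Sigma$ a TS if $\theta_+<0$, and a {\it double TS} if both
$\theta_+<0$ and $\theta_-<0$. Since $\sigma$ is trace-free,
\begin{equation}\label{f0}
|\tr_\Sigma p'|\le f_0:=\sqrt{\tfrac23}\,|\sigma|+\tfrac23|\tau| .
\end{equation}
Hence $H<-f_0$ makes $\Sigma$ a double TS.

A {\it test function} is a smooth function $u\ge0$ on $M$ which is not
identically zero. For a set $U$ and a surface $\Sigma$ we put
\[
E(u)=\int_M\big(8|Du|^2+\R[g]u^2\big)dV,\qquad
V_u(U)=\int_Uu^6dV,\qquad A_u(\Sigma)=\int_\Sigma u^4dA .
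\]
For $0<s<V_u(M)$ the weighted isoperimetric profile is
\[
I_u(s)=\inf\{A_u(\partial^*U):\ U\subset M,\ V_u(U)=s\},
\]
where $U$ runs over sets of finite perimeter and $\partial^*U$ is the reduced
boundary \cite{Mag}. These quantities depend on $g$ only on the support of
$u$. They do not change when $(g,u)$ is replaced by $(\omega^4g,\omega^{-1}u)$.
Thus
\begin{equation}\label{B}
Y=\inf_u\frac{E(u)}{V_u(M)^{1/3}},\qquad
B=\inf_{u,s}\frac{2sE(u)}{I_u(s)^2}
\end{equation}
are conformal invariants. The second infimum is over pairs with $I_u(s)>0$.

We need two consequences of our assumptions. Put $\psi=u/\Phi$, so that
$dV_u=\psi^6dV'$ and $dA_u=\psi^4dA'$, and define
\begin{equation}\label{TQ}
T^2=\int_{\wt M}\tau^2\psi^2dV',\qquad Q=E(u)+\tfrac23T^2 .
\end{equation}
We multiply the equation $-8\Delta\Phi+\R[g]\Phi=\R[g']\Phi^5$ by $u^2/\Phi$
and integrate over $M_\delta=\{r\ge\delta\}$. Using
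$D(u^2/\Phi)\cdot D\Phi=|Du|^2-\Phi^2|D\psi|_g^2$ we get
\[
\int_{M_\delta}\big(8|D'\psi|^2+\R[g']\psi^2\big)dV'
=\int_{M_\delta}\big(8|Du|^2+\R[g]u^2\big)dV
+8\int_{r=\delta}u^2\,\partial_r\log\Phi\,dA .
\]
By (\ref{af}) the last term is $O(\delta)$. If $T<\infty$, then (\ref{ham})
and monotone convergence give
\begin{equation}\label{id}
\int_{\wt M}\big(8|D'\psi|^2+|\sigma|^2\psi^2+2\mu\psi^2\big)dV'=Q .
\end{equation}
In particular $Q>0$, since $\psi$ is not constant. The point of (\ref{id}) is
that on a maximal slice its right side depends on $g$ and $u$ alone, however
large the background extrinsic curvature may be.

Next, consider the spheres $r={\rm const}$ with the physical unit normal
$n=-\Phi^{-2}Dr$, which points towards $\Lambda$. By (\ref{af}),
\begin{equation}\label{convex}
\dv'n=-\Phi^{-2}(\Delta r+4\partial_r\log\Phi)
=\Phi^{-2}\,\frac{2+o(1)}{r}>0\qquad\mbox{for }0<r\le r_0,
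\end{equation}
provided $r_0$ is small enough.

\section{Existence of Trapped Surfaces}

\paragraph{Theorem 1:} {\it Let $(g',p')$ be data conformal to $g$. Suppose
that, for some test function $u$ with $T<\infty$ and some $0<s<V_u(M)$,
\begin{equation}\label{crit}
I_u(s)>\sqrt s\,\Big(\sqrt{\tfrac83Q}+\tfrac23T\Big).
\end{equation}
Then there is a compact region $U\subset\wt M$ with connected complement and
with $V_u(M\setminus U)<s$, whose boundary is a smooth double TS. If
$\sigma=0$, the number $8/3$ may be replaced by $2$.

In particular, if $B<3/4$, all maximal data conformal to $g$ contain a double
TS. If $B<1$, all time symmetric data conformal to $g$ contain one.}

\paragraph{Proof:} Write $V=V_u(M)$, and let $\Delta_0>0$ be the difference
between the two sides of (\ref{crit}). Choose $\delta<r_0$ so small that
\[
V_u(M\setminus M_\delta)<s,\qquad A_u(\partial M_\delta)<\Delta_0/2 .
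\]
Then choose a smooth function $f>f_0$ on $\wt M$ such that
\begin{equation}\label{fchoice}
\int_{M_\delta}(f-f_0)\psi^4dV'<\Delta_0/2 .
\end{equation}
Let $A'$ denote physical area. We minimize
\[
J(U)=A'(\partial^*U)+\int_Uf\,dV'
\]
over all sets $U\subset M_\delta$ of finite perimeter with
\begin{equation}\label{constr}
V_u(U)\ge V-s .
\end{equation}
The perimeter includes any part of $\partial^*U$ on $\partial M_\delta$. The
set $M_\delta$ is admissible, $f$ is positive, and (\ref{constr}) is preserved
by $L^1$ convergence. Hence a minimizer $U$ exists, by compactness and lower
semicontinuity for sets of finite perimeter \cite[Ch.~12]{Mag}. Our main task
is to show that the inequality (\ref{constr}) is strict for $U$.

Enlarging a set preserves (\ref{constr}). Therefore $J(U)\le J(U_t)$ for all
$t>0$, where
\[
U_t=U\cup\big(M_\delta\cap\{\psi^4>t\}\big).
\]
For almost every $t$ the level set $S_t=\{\psi^4=t\}$ is a smooth surface
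which meets $\partial^*U$ in a set of zero area. Fix such a $t$. In the open
set $\{\psi^4<t\}$ the set $U_t$ coincides with $U$, and in the open set
$\{\psi^4>t\}$ it coincides with $M_\delta$. By Federer's theorem
\cite[Ch.~16]{Mag}, $U$ has density 0 or 1 at almost every point of $S_t$. A
point of density 1 cannot lie on $\partial^*U_t$. Let $W$ be the set of points
of $M_\delta$ at which $U$ has density 0. It agrees with $M_\delta\setminus U$
up to zero volume. Cancelling the common part of the two boundaries in
$J(U)\le J(U_t)$, we find
\[
A'(\partial^*U\cap\{\psi^4>t\})\le A'(S_t\cap W)
+A'(\partial M_\delta\cap\{\psi^4>t\})+\int_{W\cap\{\psi^4>t\}}f\,dV' .
\]
We integrate over $t$ and use the coarea formula. Together with the choice of
$\delta$ and (\ref{fchoice}), this gives
\begin{equation}\label{key}
A_u(\partial^*U)<\int_W\big(|D'(\psi^4)|+f_0\psi^4\big)dV'+\Delta_0 .
\end{equation}
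The integrand equals
\[
\psi^3\Big(4|D'\psi|+\sqrt{\tfrac23}\,|\sigma|\psi+\tfrac23|\tau|\psi\Big).
\]
We have $\int_W\psi^6dV'\le s$ and, pointwise,
\begin{equation}\label{cs}
\Big(4|D'\psi|+\sqrt{\tfrac23}\,|\sigma|\psi\Big)^2
\le\Big(2+\tfrac23\Big)\big(8|D'\psi|^2+|\sigma|^2\psi^2\big).
\end{equation}
If $\sigma=0$, the factor $2+\frac23$ can be replaced by 2. The
Cauchy--Schwarz inequality and (\ref{id}) now turn (\ref{key}) into
\[
A_u(\partial^*U)<\sqrt s\,\Big(\sqrt{\tfrac83Q}+\tfrac23T\Big)+\Delta_0
=I_u(s).
\]
If equality held in (\ref{constr}), the set $M\setminus U$ would have weighted
volume $s$, and this would contradict the definition of $I_u(s)$. Hence
\begin{equation}\label{strict}
V_u(U)>V-s .
\end{equation}

Next we show that $U$ stays away from $\partial M_\delta$. By (\ref{strict})
there is a $\delta_1\in(\delta,r_0)$ such that $U^-=U\cap M_{\delta_1}$ is
still admissible. We may assume that $\partial^*U$ meets $\{r=\delta_1\}$ in a
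set of zero area. The divergence theorem for the unit field $n$ of
(\ref{convex}) gives
\[
\int_{U\setminus U^-}\dv'n\;dV'\le A'(\partial^*U)-A'(\partial^*U^-).
\]
Since $\dv'n$ and $f$ are positive there, $J(U^-)<J(U)$ unless
$U\setminus U^-$ has zero volume. So we may take $U\subset M_{\delta_1}$.

It follows from this and (\ref{strict}) that $U$ minimizes $J$, with no
constraint, under all modifications in sufficiently small balls around points
of its boundary. In a smooth Riemannian 3-manifold, with $f$ smooth, such a
set has a smooth embedded boundary after a change on a null set
\cite[Sect.~2]{ZZ} (see also \cite[Part~III]{Mag}). The first variation gives
\[
H=-f<-f_0\qquad\mbox{on }\partial U .
\]
The boundary is non-empty because $V_u(U)>0$. Finally we add to $U$ all
components of its complement other than the one adjacent to $\Lambda$. This
only discards components of $\partial U$, and leaves the outward normal on the
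others unchanged. By (\ref{f0}) the resulting boundary is a double TS.

For maximal data $T=0$ and $Q=E(u)$, so (\ref{crit}) reads
$2sE(u)/I_u(s)^2<3/4$. For time symmetric data the bound becomes 1. The
theorem is proved.

\medskip
In vacuum, the development of such data is null geodesically incomplete in
both time directions. When the large spheres have $\theta_\pm>0$, as under the
usual fall-off conditions, the existence theorem for marginally outer trapped
surfaces between barriers \cite{AM,Eic} also gives a future and a past
apparent horizon.

\section{Critical Sequences}

Let $\lambda_1(g)$ be the lowest eigenvalue of $-\Delta+\frac18\R[g]$, and let
$\|\tau\|_3$ be the scale invariant norm of $\tau$ in $L^3(\wt M,g')$.

\paragraph{Corollary:} {\it Let ${\cal G}$ be a family of metrics on $M$ which
are uniformly equivalent to a fixed metric and bounded in $C^2$. There are
constants $\beta_0,C>0$, depending only on ${\cal G}$, with the following
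property. If $g\in{\cal G}$ has $\lambda_1(g)>0$, then all data conformal to
$g$ with
\[
\beta:=\lambda_1(g)+\|\tau\|_3^2<\beta_0
\]
contain a double TS whose exterior has $g$-volume at most $C\beta^3$.}

\paragraph{Proof:} Let $u>0$ be the first eigenfunction, with $\max u=1$. The
scalar curvature, and hence $\lambda_1$, is bounded on ${\cal G}$. The Harnack
inequality \cite[Ch.~8]{GT} therefore gives a uniform positive lower bound for
$u$. By the isoperimetric inequality of the fixed metric,
\[
I_u(s)\ge c_1s^{2/3}\qquad\mbox{for }s\le V_u(M)/2 .
\]
We have $E(u)=8\lambda_1\int u^2dV$, and H\"older's inequality gives
$T^2\le\|\tau\|_3^2\,V_u(M)^{1/3}$. So the right side of (\ref{crit}) is at
most $C_1\sqrt{s\beta}$. Thus (\ref{crit}) holds with $s=(2C_1/c_1)^6\beta^3$,
once $\beta$ is so small that $s\le V_u(M)/2$. The corollary follows from
Theorem 1.

\medskip
The members $g_n$ of a CS form such a family, and $\lambda_1(g_n)\to0$. Hence
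there is an $n_0$ beyond which all maximal data conformal to $g_n$ contain a
double TS. The number $n_0$ is independent of the extrinsic curvature, of the
matter and of $\Lambda$. The same holds for non-maximal data with
$\|\tau\|_3^2\le\beta_0/2$, and $\tau$ need not tend to zero along the
sequence. This is a statement about any solution of the coupled constraints
with these properties. It does not assert that they can be solved for a
prescribed $\tau$.

Another choice in Theorem 1 is $u=1$ and $s={\rm Vol}(M,g)/2$. Then
$I_u(s)\ge h(g)s$ by the definition of the Cheeger constant. If $\bar\R$
denotes the mean scalar curvature, we obtain
\[
B\le 4\bar\R/h(g)^2 .
\]
This proves that (\ref{cheeger}) suffices for maximal data. For time symmetric
data $\bar\R<h^2/4$ suffices. The constant $h$ is bounded below in terms of a
lower Ricci bound and an upper diameter bound \cite{Gal}. We thus recover a
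criterion of the kind proved in \cite{Yan}, now for all maximal data and with
only the mean of the scalar curvature required to be small.

\section{Data without Trapped Surfaces}

\paragraph{Theorem 2:} {\it Let $\alpha=1$ or $\alpha=3/4$, and let
$\ve_0>0$. There are a smooth metric $g$ on $S^3$ and maximal, asymptotically
flat vacuum data on ${\bf R}^3=S^3\setminus\{\Lambda\}$, conformal to $g$,
such that
\[
0<Y<\ve_0,\qquad \alpha\le B<\alpha+\ve_0,
\]
and such that no boundary of a compact region has $\theta_+\le0$ everywhere.
For $\alpha=1$ the data are time symmetric.}

\medskip
We first build spherical data with matter, and then replace the matter by
waves. Let $\gamma$ be the unit round metric on $S^2$, and consider on
${\bf R}^3$
\begin{equation}\label{sph}
g_0=d\ell^2+\rho(\ell)^2\gamma,\qquad
p_0=\kappa(\ell)\big(d\ell^2-\tfrac12\rho^2\gamma\big).
\end{equation}
With subscripts $\ell$ denoting derivatives, the energy and momentum densities
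and the expansions of the spheres are
\[
2\mu_0=\R[g_0]-\tfrac32\kappa^2,\qquad
j=\kappa_\ell+3\kappa\rho_\ell/\rho,\qquad
\theta^0_\pm=2\rho_\ell/\rho\mp\kappa .
\]
The following lemma is proved in the Appendix.

\paragraph{Lemma:} {\it Suppose that $\mu_0\ge|j|$. Suppose also that, outside
a compact annulus, $\kappa=0$ and $g_0$ is flat (near the origin) or
Schwarzschild (near infinity). Then for large $N$ there are smooth maximal
vacuum data $(v_N^4g_N,v_N^{-2}p_N)$ on ${\bf R}^3$ with the following
properties.
\begin{enumerate}
\item[(a)] $g_N=d\ell^2+\rho^2\gamma_N(\ell)$ equals $g_0$ outside a fixed
compact annulus. The metrics $\gamma_N$ have the area form of $\gamma$ and
converge to $\gamma$ uniformly.
\item[(b)] $\R[g_N]$ is bounded and converges weakly to $\frac32\kappa^2+c^2$,
where $c(\ell)$ is continuous and $\mu_0c^2\le j^2$.
\item[(c)] In isotropic coordinates $x$ for $g_0$ we have $v_N-1=O(|x|^{-1})$,
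$\partial v_N=O(|x|^{-2})$ and $p_N=O(|x|^{-2})$. If $\kappa=0$, then $p_N=0$.
\item[(d)] The expansions $\theta^N_\pm$ of the spheres $\ell={\rm const}$
satisfy $\rho\,(\theta^N_\pm-\theta^0_\pm)\to0$ uniformly.
\end{enumerate}}

\paragraph{Proof of Theorem 2:} The example contains a long thin neck, on
which the estimates of Sect.~3 are nearly equalities. It depends on parameters
$0<\delta<1$, $L>1$ and $\ve>0$. Let $\chi(t)$ be a smooth even function,
non-increasing in $|t|$, with $\chi=1$ for $|t|\le L$, $\chi=0$ for
$|t|\ge L+1$, and $|\chi_t|\le2$. Put
\[
a=\big(\cosh(t/\delta)\big)^{-\delta},\qquad
\eta=\tfrac12\big(1+\tanh(t/\delta)\big),\qquad
k=(1-\alpha)\eta\chi,\qquad
w=\exp\int_0^t(\eta-k).
\]
Then $a_t/a=1-2\eta$, $a\le1$, and
\begin{equation}\label{abound}
e^{-|t|}\le a\le2^\delta e^{-|t|}.
\end{equation}
For $|t|\le L+2$ we define data of the form (\ref{sph}) by
\[
g_0=w\,g_*,\qquad g_*=dt^2+\ve^2a\,\gamma,\qquad \kappa=-k/\sqrt w .
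\]
Thus $d\ell=\sqrt w\,dt$ and $\rho=\ve\sqrt{wa}$, and we find
\begin{equation}\label{theta}
\sqrt w\;\theta^0_+=1-\eta>0,\qquad \sqrt w\;\theta^0_-=1-\eta-2k .
\end{equation}
The functions $\kappa$ and $j$ do not depend on $\ve$. On the other hand, for
fixed $\delta$ and $L$,
\[
\R[g_0]=\frac{2(1-\rho_\ell^2)}{\rho^2}-\frac{4\rho_{\ell\ell}}{\rho}
=\frac{2}{\ve^2wa}+O(1)\qquad\mbox{as }\ve\to0 .
\]
For small $\ve$ we therefore have $\mu_0>|j|$ and $j^2/\mu_0=O(\ve^2)$ on the
neck.

We now close off the neck. On the two pieces $L+1\le|t|\le L+2$ we have
$\kappa=0$ and, for small $\ve$, $0<\rho_\ell<1$. There we can write
\[
g_0=\frac{d\rho^2}{1-2m(\rho)/\rho}+\rho^2\gamma,\qquad
0<m<\rho/2,\qquad \R[g_0]=\frac{4}{\rho^2}\frac{dm}{d\rho}>0 .
\]
On the inner piece we multiply $m$ by a non-decreasing cutoff which rises from
0 to 1, and continue with $m=0$ down to $\rho=0$. On the outer piece we
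multiply $dm/d\rho$ by a cutoff which falls from 1 to 0, and continue with
constant $m$ to infinity. In both cases $m$ remains non-decreasing and less
than $\rho/2$, and the region $|t|\le L+1$ is unchanged. The resulting data on
${\bf R}^3$ satisfy the hypotheses of the Lemma. The function $\rho\theta_+^0$
is positive and tends to 2 at the origin and at infinity, so it has a positive
lower bound.

By (d), for large $N$ all spheres $\ell={\rm const}$ of the vacuum data have
$\theta_+>0$. Let $\Sigma$ bound a compact region, and consider a point where
$\ell$ attains its maximum on that region. There $\Sigma$ touches a sphere
from inside, with the same outward normal. Its mean curvature is at least that
of the sphere, and $\tr_\Sigma p'$ is the same. Hence $\theta_+>0$ at this
point of $\Sigma$, as claimed. If $\alpha=1$, then $\kappa=0$ and the data are
time symmetric.

Since $g_N$ is conformally flat near infinity, its conformal class extends
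smoothly to $S^3$. We choose a representative $g$ which equals
$(1+|x|^2)^{-2}dx^2$ near $\Lambda$ and $w^{-1}g_N$ for $|t|\le L+1$. By (c),
condition (\ref{af}) holds. Applying (\ref{id}) to the first eigenfunction
gives $\lambda_1(g)>0$, and hence $Y>0$. Since there is no TS, Theorem 1 gives
$B\ge\alpha$.

It remains to bound $B$ and $Y$ from above. We use the test function $\chi$.
Its weighted volume is independent of $N$:
\[
V=V_\chi(M)=4\pi\ve^2\,\hat V,\qquad \hat V=\int\chi^6a\,dt .
\]
By conformal invariance $E(\chi)$ is the energy of $\chi w^{-1/4}$ in the
metric $g_N$. Properties (a) and (b) then give
\[
\lim_{N\to\infty}E(\chi)=4\pi\ve^2\big(\hat E+O(\ve^2)\big),\qquad
\hat E=\int\Big[8\big(\chi_t-\tfrac14(\eta-k)\chi\big)^2
+\tfrac32k^2\chi^2\Big]a\,dt .
\]
As $\delta\to0$ and $L\to\infty$, (\ref{abound}) and dominated convergence
show that
\begin{equation}\label{lim}
\hat V\to2,\qquad
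\hat E\to\tfrac12\alpha^2+\tfrac32(1-\alpha)^2=\tfrac12\alpha .
\end{equation}
The last equality holds for both values of $\alpha$.

To estimate the profile we work in $g_*$. By (a), the weighted areas for $g$
and for $g_*$ differ by a factor which tends to 1 uniformly as $N\to\infty$.
From (\ref{abound}) and the monotonicity of $\chi$,
\[
\int_{|t|}^\infty\chi^6a\;\le\;2^\delta\chi(t)^4a(t).
\]
Let $z$ be a smooth function and $\bar z(t)$ its mean over the sphere at $t$.
The last inequality and Fubini's theorem give
\[
\int|\bar z(t)-\bar z(0)|\,\chi^6a\,dt\le2^\delta\int|\bar z_t|\,\chi^4a\,dt .
\]
Each sphere has radius at most $\ve$. On it the $L^1$ Poincar\'e inequality
reads $\int|z-\bar z|\le C_0\ve\int|Dz|$, with a universal $C_0$. Adding the
two estimates, we obtain
\[
\int|z-\bar z(0)|\,\chi^6dV_*\le(2^\delta+C_0\ve)\int|Dz|\,\chi^4dV_* .
\]
Now let $z$ approximate, in $L^1$ and in total variation, the indicator
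function of a set of weighted volume $V/2$. The weighted $L^1$ distance of
this indicator from any constant is at least $V/2$. Hence
\[
\liminf_{N\to\infty}I_\chi(V/2)\ge\frac{V}{2(2^\delta+C_0\ve)} .
\]
Inserting $u=\chi$ and $s=V/2$ into (\ref{B}), we arrive at
\[
\limsup_{N\to\infty}B\le
4(2^\delta+C_0\ve)^2\,\frac{\hat E+O(\ve^2)}{\hat V},\qquad
\limsup_{N\to\infty}Y=O(\ve^{4/3}).
\]
We first choose $\delta$ small and $L$ large, using (\ref{lim}). Then we take
$\ve$ small, and finally $N$ large. This gives $B<\alpha+\ve_0$ and $Y<\ve_0$,
and ends the proof.

\medskip
The examples with $\alpha=3/4$ have a further property. By (\ref{theta}) and
(d), for small $\delta$ and large $N$ the sphere $t=1$ has
$\theta_-<0<\theta_+$. After $p'$ is replaced by $-p'$, both future null
expansions of this sphere are negative, while no surface is outer trapped or
marginally outer trapped to the past. So there are maximal vacuum data on
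${\bf R}^3$ with a future trapped surface and no past apparent horizon. The
existence of data with a horizon in only one time direction was anticipated in
\cite{BO2}.

\appendix
\section*{Appendix}
\setcounter{section}{1}
\setcounter{equation}{0}

Here we prove the Lemma. Let $K$ be a compact annulus, not containing the
origin, whose interior contains the supports of $\kappa$ and $\R[g_0]$. The
symbol $o(1)$ denotes terms which tend to zero uniformly as $N\to\infty$, and
$\wto$ denotes weak convergence. Define continuous functions $b$ and $c$ of
$\ell$ by
\[
b\pm c=\sqrt{2(\mu_0\pm j)} .
\]
Then
\begin{equation}\label{bc}
b^2+c^2=2\mu_0,\qquad bc=j,\qquad b^2\ge\mu_0 ,
\end{equation}
and so $\mu_0c^2\le j^2$. Choose smooth $b_N\to b$ and $c_N\to c$, supported
in $K$ and converging uniformly, with $|db_N/d\ell|\le\sqrt N$. If $\kappa=0$,
take $c_N=0$.

Let $y_1,y_2,y_3$ be the Cartesian coordinates restricted to the unit sphere.
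Let $\Theta_\nu$ be the trace-free part of $dy_\nu\otimes dy_\nu$, viewed as
an endomorphism by means of $\gamma$. These three fields have no common zero.
After multiplying them by a common positive function we may assume
$\sum|\Theta_\nu|^2=2$. Put
\[
\Theta=\sum_{\nu=1}^3\Theta_\nu\cos(\nu N\ell),\qquad
\Xi=\sum_{\nu=1}^3\nu^{-1}\Theta_\nu\sin(\nu N\ell).
\]
Then $\Theta$ and its angular derivatives converge weakly to zero, while
$|\Theta|^2\wto1$. We define
\[
\gamma_N=\gamma\exp(2N^{-1}b_N\Xi),\qquad
\hat p_N=\kappa\big(d\ell^2-\tfrac12\rho^2\gamma_N\big)+\rho^2q_N,
\]
where $q_N$ is the $\gamma_N$-trace-free part of the tensor
$c_N\gamma\Theta$. Since $\Xi$ is trace-free, (a) holds. In particular the
spheres have the same mean curvature $H=2\rho_\ell/\rho$ in $g_N$ as in $g_0$.
Their shear is
\[
Z=\tfrac12\gamma_N^{-1}\partial_\ell\gamma_N=b\,\Theta+o(1),
\]
and all angular derivatives of $\gamma_N-\gamma$ are $O(1/N)$. The Gauss and
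Riccati equations give
\[
\R[g_N]=\rho^{-2}\R[\gamma_N]-2H_\ell-\tfrac32H^2-|Z|^2
=\R[g_0]-b^2|\Theta|^2+o(1).
\]
We also have $|\hat p_N|^2=\frac32\kappa^2+c^2|\Theta|^2+o(1)$. By (\ref{bc})
both quantities are bounded and have the same weak limit,
\begin{equation}\label{weak}
\R[g_N]\wto P,\qquad|\hat p_N|^2\wto P,\qquad
P=\tfrac32\kappa^2+c^2\ge0 .
\end{equation}
This proves (b). The tensor $\hat p_N$ is trace-free. The radial and angular
parts of its divergence are
\[
j-\langle Z,q_N\rangle=j-bc|\Theta|^2+o(1),\qquad
\dv_{\gamma_N}q_N=c\;\dv_\gamma\Theta+o(1).
\]
They are bounded, are supported in $K$, and converge weakly to zero. Thus both
vacuum constraints hold in the weak limit, and it remains to make them exact.

We begin with the momentum constraint. In isotropic coordinates
$g_0=\phi_0^4dx^2$, with $\phi_0\to1$ at infinity. The metrics
$\hat g_N=\phi_0^{-4}g_N$ are Euclidean outside $K$, converge uniformly to
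$dx^2$, and have bounded first derivatives. Hence $\partial\hat g_N\wto0$. The
tensor $\phi_0^2\hat p_N$ is trace-free for $\hat g_N$. By conformal
covariance its divergence, which we call $-e_N$, is bounded, is supported in
$K$, and satisfies $e_N\wto0$.

For a covector field $\xi\in L^4(K)$, let $X$ be the decaying solution of the
flat elliptic system
\[
\partial^a(S\xi)_{ab}=\xi_b,\qquad
(S\xi)_{ab}:=\partial_aX_b+\partial_bX_a-\tfrac23\delta_{ab}\,\partial^cX_c .
\]
The operator $S$ is convolution with a kernel which is homogeneous of degree
$-2$ and smooth away from the origin. By the Calder\'on--Zygmund inequality,
$\partial S$ is bounded on $L^4$. The translates of the kernel by
$x\in{\bf R}^3$, multiplied by $(1+|x|)^2$, form a precompact subset of
$L^{4/3}(K)$. So $S$ is compact from $L^4(K)$ to the continuous tensors with
the norm $\|\cdot\|_*=\sup(1+|x|)^2|\cdot|$.

Let $\Pi_N$ be the projection onto $\hat g_N$-trace-free tensors. Then
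\[
\dv_{\hat g_N}(\Pi_NS\xi)=\xi+F_N\xi,\qquad
F_N\xi=\Gamma_N\cdot S\xi+\Gamma'_N\cdot\partial S\xi .
\]
The coefficients are supported in $K$, and $\Gamma'_N=o(1)$. The field
$\Gamma_N$ is linear in $\partial\hat g_N$ with uniformly convergent
coefficients, so it is bounded and $\Gamma_N\wto0$. In particular the
operators $F_N$ are uniformly bounded on $L^4(K)$.

Let $\xi_N$ be any bounded sequence in $L^4(K)$. The tensors $S\xi_N$ are
precompact in $C^0(K)$, and so $F_N\xi_N\wto0$. By compactness
$\|SF_N\xi_N\|_*\to0$, and therefore $F_N^2\xi_N\to0$ in $L^4(K)$. This shows
that $\|F_N^2\|\to0$. Consequently, for large $N$, the inverses
\[
(1+F_N)^{-1}=(1-F_N)(1-F_N^2)^{-1}
\]
exist and are uniformly bounded. We now take $\xi_N=(1+F_N)^{-1}e_N$. Then
$\xi_N=e_N-F_N\xi_N\wto0$, and so $\|S\xi_N\|_*\to0$. The tensor
\begin{equation}\label{pN}
p_N=\hat p_N+\phi_0^{-2}\,\Pi_NS\xi_N=\hat p_N+o(1)(1+|x|)^{-2}
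\end{equation}
is trace-free and divergence-free for $g_N$. It is smooth, because the
corresponding $X$ lies in $W^{2,4}_{\rm loc}$ and solves a system with smooth
coefficients and source whose principal part is close to the flat one, and
hence elliptic. If $\kappa=0$, then $\hat p_N=0$ and $p_N=0$.

We turn to the Lichnerowicz equation. With $\bar v=\min(\max(v,\frac12),2)$,
consider first its truncated form
\begin{equation}\label{lich}
-8\Delta_{g_N}v=|p_N|^2\,\bar v^{-7}-\R[g_N]\,\bar v,\qquad
v\to1\mbox{ at infinity}.
\end{equation}
The right side is bounded by $C(1+|x|)^{-4}$, uniformly in $N$ and $v$. The
metrics $g_N$ are uniformly equivalent to $dx^2$, so their Green functions are
bounded by $C/|x-x'|$ \cite{LSW}. They are also uniformly Lipschitz. Hence, if
any bounded continuous $v$ is inserted on the right of (\ref{lich}), the
solution of the resulting linear problem satisfies
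\begin{equation}\label{vbound}
|v-1|\le C(1+|x|)^{-1}
\end{equation}
and is bounded in $W^{2,4}_{\rm loc}$ \cite[Thm.~9.11]{GT}, uniformly in $N$.
The solution map is thus continuous with precompact range in the bounded
continuous functions. Schauder's theorem gives a solution $v_N$ of
(\ref{lich}) with these bounds.

Every subsequence of $v_N$ has a further subsequence converging in
$C^1_{\rm loc}$. By (\ref{weak}) and (\ref{pN}) its limit solves
\[
-8\Delta_{g_0}v=P\,(\bar v^{-7}-\bar v),\qquad v\to1\mbox{ at infinity}.
\]
Such a function is subharmonic where $v>1$ and superharmonic where $v<1$, so
$v\equiv1$. It follows that $v_N\to1$ in $C^1_{\rm loc}$ and, by
(\ref{vbound}), uniformly on ${\bf R}^3$. For large $N$ the truncation has no
effect. Then $v_N$ is smooth, and $(v_N^4g_N,v_N^{-2}p_N)$ solves the maximal
vacuum constraints.

Outside $K$, and for large $|x|$, we have $\Delta_{g_0}v_N=o(1)|x|^{-4}$.
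Interior gradient estimates on balls of radius $|x|/2$ give
$\partial v_N=O(|x|^{-2})$, which completes (c). They also give
$|x|\,|\partial v_N|=o(1)$. Finally, the expansions of the spheres are
\[
\theta^N_\pm=v_N^{-2}\Big(\frac{2\rho_\ell}{\rho}
+\frac{4\,\partial_\ell v_N}{v_N}\Big)\pm v_N^{-6}\,\tr_\Sigma p_N ,
\]
where the trace is taken with $g_N$. By (\ref{pN}) it equals
$-\kappa+o(1)(1+|x|)^{-2}$. Since $\rho_\ell$ and $\rho\kappa$ are bounded,
(d) follows, and the Lemma is proved.

\end{document}
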